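\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\overline{d}}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\ux}{{\upharpoonright}}

\title{Tails of halting probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The probability $m(x)$ that a universal prefix-free machine outputs $x$ is not computable, and is machine-independent only up to a constant factor. We show that it obeys exact asymptotic laws when $x$ is drawn from $m$ and conditioned to be large. For every convergent left-c.e.\ series $a$, the ratio $\sum_{x\ge n}a(x)/\sum_{x\ge n}m(x)$ has a limit. This extends the limit theorem of Barmpalias and Lewis-Pye, which concerns computable series, and gives every c.e.\ set an asymptotic density. For each $\eps>0$, a total algorithm finds the exact Kolmogorov complexity of $x$ with conditional probability at least $1-\eps$. The error terms in the invariance theorem, the coding theorem, symmetry of information and the relation between plain and prefix-free complexity all converge in distribution, although the last two are unbounded.

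Grigorieff conjectured that a more complex set of outputs has a more random halting probability. The conjecture is known to fail. We prove a version of it for densities: for $k\ge2$ and every universal machine, the upper density of a $\Sigma^0_k$-complete set is $(k+1)$-random and not $(k+2)$-random.
\end{abstract}

\section{Introduction}
Identify binary strings with natural numbers. Given a universal prefix-free machine $U$, write $\Omega_U(X)$ for the probability that $U$ halts with output in $X$. The function $x\mapsto\Omega_U(\{x\})$ is \emph{algorithmic probability}. Changing $U$ changes it by a bounded factor, and changes the prefix-free complexity $K=K_U$ by a bounded amount. Most statements of algorithmic information theory stop at this level of precision.

Barmpalias and Lewis-Pye \cite{BL} found an exception. The probabilities that two universal machines halt after more than $n$ steps have a ratio which converges as $n\to\infty$. Their theorem is about the progress of an enumeration, and it is natural to ask for a counterpart about the objects enumerated.

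\begin{prob}\label{prob}
Does $\Omega_U([n,\infty))/\Omega_V([n,\infty))$ converge for all universal $U,V$? Do quantities such as $K_U(x)-K_V(x)$ have a limit distribution when $x$ is a large output of a random program?
\end{prob}

The limit theorem does not apply directly, because the partial sums $\Omega_U([0,n))$ are not a computable sequence of rationals. Nor is the discrepancy negligible: the output $0$ alone receives a fixed proportion of the probability enumerated after stage $n$. We answer both questions positively.

\subsection{A limit theorem for algorithmic probability}
By a \emph{left-c.e.\ series} we mean a function $a:\Nat\to[0,\infty)$ with finite sum which is the limit of a computable rational approximation $a_s(x)$, nondecreasing in $s$. We always arrange that
\begin{equation}\label{conv}
a_s(x)=0\quad\text{whenever } x\ge s.
\end{equation}
Write $a(X)=\sum_{x\in X}a(x)$ and $a^{\ge n}=\sum_{x\ge n}a(x)$. A left-c.e.\ series $m$ is \emph{universal} if every left-c.e.\ series is bounded by a multiple of $m$. Both $\Omega_U(\{x\})$ and $2^{-K(x)}$ are universal. Fix any universal $m$ and put
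\[
P_n(X)=\frac{m(X\cap[n,\infty))}{m^{\ge n}},\qquad \ud(X)=\limsup_n P_n(X).
\]
We call $\ud(X)$ the \emph{upper density} of $X$. If $P_n(X)$ converges, its limit is the \emph{density} of $X$. Also fix a \ml random left-c.e.\ real $\Omega$, with a computable strictly increasing rational approximation $(\Omega_s)$, and put $\rho_s=\Omega-\Omega_s$.

\begin{thm}\label{tail}
For every left-c.e.\ series $a$, the limit $\tau(a)=\lim_n a^{\ge n}/\rho_n$ exists and is finite. If $a$ is universal then $\tau(a)>0$. In particular, $a^{\ge n}/m^{\ge n}$ converges, and every c.e.\ set has a density.
\end{thm}

The proof also shows that almost all of the weight in a tail arrives within a computable time bound.

\begin{thm}\label{time}
For every left-c.e.\ series $a$ with approximation $(a_s)$, and every $\eps>0$, there is a nondecreasing computable function $t$ with $t(x)>x$ such that, for all large $n$,
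\[
\sum_{x\ge n}\big(a(x)-a_{t(x)}(x)\big)\le\eps\cdot m^{\ge n}.
\]
\end{thm}

As a first application, all of Solomonoff's predictors \cite{Sol} learn all computable sequences at the same asymptotic rate, up to a constant factor.

\begin{coro}\label{learn}
Let $M$ be a universal left-c.e.\ semimeasure on the binary tree and let $Z$ be a computable sequence. Let $e_i$ be the probability which the normalised predictor of $M$, given $Z\ux i$, assigns to the wrong value of $Z(i)$. Then $\rho_n^{-1}\sum_{i\ge n}e_i$ has a finite positive limit.
\end{coro}

\subsection{An asymptotic theory of Kolmogorov complexity}
Integers and tuples are coded by natural numbers through computable bijections, and $C$ denotes plain complexity.

\begin{defi}
An integer-valued function $F$ is \emph{asymptotically computable} if for each $\eps>0$ there is a total computable $G$ with $\ud(\{x: F(x)\ne G(x)\})<\eps$. It is \emph{tight} if $\ud(\{x:|F(x)|>c\})\to0$ as $c\to\infty$.
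\end{defi}

Neither notion depends on $m$, since changing $m$ changes upper densities by a bounded factor. The conditioning is essential. Without it, a finite table would approximate any function, whereas finite sets have density $0$.

\begin{thm}\label{ac}
The functions $K(x)$, $K(y\mid x)$, $C(x)$ and the characteristic function of every c.e.\ set are asymptotically computable. The asymptotically computable functions are closed under forming tuples and under composition. On the other hand, $\liminf_n P_n(K\neq G)>0$ for each computable $G$.
\end{thm}

So every expression built from these complexities, the halting problem and computable operations can be evaluated exactly on all but an arbitrarily small proportion of large inputs.

\begin{thm}\label{laws}
Draw $x$, or the pair $\langle x,y\rangle$, according to $P_n$. As $n\to\infty$, each of the following converges in distribution to a probability law:
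\begin{enumerate}[\hspace{0.5cm}(a)]
\item $K_U(x)-K_V(x)$, for any optimal prefix-free machines $U,V$;
\item $a(x)/m(x)$, for any left-c.e.\ series $a$, such as $\Omega_V(\{x\})$ or $2^{-K(x)}$;
\item $K(x,y)-K(x)-K(y\mid x)$;
\item $K(x)-C(x)-K(C(x))$.
\end{enumerate}
The same holds for every tight asymptotically computable function.
\end{thm}

The quantity in (c) is unbounded by a theorem of G\'acs \cite{Ga}, and that in (d) by a theorem of Solovay (see \cite{Ba}). Theorem \ref{laws} says that large errors are rare, and that each value of the error has a limiting frequency. The limit laws may depend on the machines involved.

\subsection{Highly random densities}
The numbers $\Omega_U(X)$ were studied in order to obtain concrete reals of high randomness. Grigorieff conjectured that their randomness increases with the arithmetical complexity of $X$. Becher, Figueira, Grigorieff and Miller \cite{BFGM} refuted this, showing among other things that $\Omega_U(X)$ is never $k$-random when $X$ is $\Sigma^0_k$ and $k\ge2$. For densities, the expected correspondence holds at every level from $2$ onwards. Completeness here refers to one-one reductions, and $k$-randomness is \ml randomness relative to $\emptyset^{(k-1)}$.

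\begin{thm}\label{grig}
Let $k\ge2$ and let $X$ be $\Sigma^0_k$-complete. Then $\ud(X)$ is $(k+1)$-random. It is right-c.e.\ relative to $\emptyset^{(k)}$, and hence is not $(k+2)$-random.
\end{thm}

For example, for every universal $U$, the limit superior of the probability that $U$ outputs an index of a finite set, given that its output is at least $n$, is $3$-random. The machine uses neither an oracle nor infinite computations.

\subsection{Background}
For standard facts about randomness and complexity we refer to \cite{DH}.

\subsubsection{The derivative of a left-c.e.\ real}
We use the limit theorem of \cite{BL} in the notation of Miller \cite{Mi}.
\begin{equation}\label{blp}
\parbox{12.5cm}{For each left-c.e.\ real $\alpha$ there is $\partial\alpha\in[0,\infty)$ such that $(\alpha-\alpha_s)/\rho_s\to\partial\alpha$ for every computable nondecreasing rational sequence $(\alpha_s)$ with limit $\alpha$.}
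\end{equation}
This follows from the version for random reals and strictly increasing approximations by passing to $\alpha+\Omega$. Clearly $\partial$ is additive and $\partial\Omega=1$. Applying \eqref{blp} to $(\Omega_{h(n)})$ gives
\begin{equation}\label{slow}
\rho_{h(n)}/\rho_n\to1\quad\text{for every computable nondecreasing unbounded } h.
\end{equation}

\subsubsection{Complexity and tests}
We need the following identities, due to Levin, G\'acs and Chaitin. Each holds up to $O(1)$:
\begin{equation}\label{ids}
K(x,y)=K(x)+K(y\mid x,K(x)),\qquad K(x,K(x))=K(x),\qquad C(x)=K(x\mid C(x)).
\end{equation}
A \ml random real lies in only finitely many members of any \emph{Solovay test}, that is, any uniformly effectively open sequence of sets whose measures have finite sum. A real $\alpha$ is \ml random relative to $B$ if and only if $K^B(\alpha\ux j)\ge j-O(1)$.

\subsubsection{Earlier work}
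That $m^{\ge n}$ and $\rho_n$ agree up to constant factors is known; see \cite{BS,An}. Computable upper bounds for $K$ which are infinitely often tight are known as Solovay functions \cite{BDMN}. Theorem \ref{ac} provides such functions which are exact on nearly all of every sufficiently distant tail. Vovk \cite{Vo} has estimated the conditional universal measure of nonstochastic objects up to constant factors. Extensions of \eqref{blp} in a different direction, to translation functions on arbitrary reals, are discussed in \cite{ST}.

Bienvenu, Desfontaines and Shen \cite{BDS} studied the uniform distribution on programs of length at most $n$ for an optimal plain machine. There the proportion of halting programs has no limit, and some fixed $\eps>0$ is a lower bound on the limit superior of the error rate of every algorithm for the halting problem. Theorems \ref{tail} and \ref{ac} show the opposite behaviour for $P_n$. They also proved that the limit points of this proportion are $2$-random. Section \ref{sec:rand} adapts the idea of that result, together with an approximation of relativised complexity in the style of \cite{BMSV}. The construction in Section \ref{sec:main} adapts the movable markers of \cite{BL}. Its new feature is that each marker monitors a different left-c.e.\ real.

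\section{Overview}
We derive all of our results from two lemmas, which are proved in Sections \ref{sec:main} and \ref{sec:rand}. For a left-c.e.\ series $a$, each real $a^{\ge N}$ is left-c.e.\ via $(a_s^{\ge N})_s$. By additivity, $\partial(a^{\ge N})$ is nonincreasing in $N$. Put
\[
\delta(a)=\inf_N\,\partial(a^{\ge N}).
\]

\begin{lem}\label{main}
If $r$ is rational and $0<r<\delta(a)$, there is a computable increasing sequence $(s_j)$ such that $a_{s_{j+1}}^{\ge s_j}\ge r\,(\Omega_{s_{j+1}}-\Omega_{s_j})$ for all $j$.
\end{lem}

\begin{lem}\label{rand}
Let $k\ge2$, let $X$ be $\Sigma^0_k$-complete and put $A=\emptyset^{(k-1)}$. There is $\gamma>0$ such that $\ud(X)-r\ge\gamma\cdot2^{-K^{A'}(r)}$ for every rational $r<\ud(X)$.
\end{lem}

\subsection{Proof of Theorem \ref{tail}, Theorem \ref{time} and Corollary \ref{learn}}
If $n\ge N$ then $a^{\ge n}\le a^{\ge N}-a_n^{\ge N}$ by \eqref{conv}. Dividing by $\rho_n$ and using \eqref{blp} for each $N$, we obtain
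\[
\limsup_n a^{\ge n}/\rho_n\le\delta(a).
\]
Suppose that $0<r<\delta(a)$ with $r$ rational, and take $(s_j)$ from Lemma \ref{main}. Let $t(x)$ be the least $s_j>x$, and let $b(x)=a_{t(x)}(x)\le a(x)$. By \eqref{conv}, the sum of $b$ over $[s_j,s_{j+1})$ is $a^{\ge s_j}_{s_{j+1}}$. Hence $b^{\ge s_j}\ge r\rho_{s_j}$ for all $j$, and $b^{\ge n}\ge b^{\ge t(n)}\ge r\rho_{t(n)}$ for all $n$. By \eqref{slow},
\[
\liminf_n b^{\ge n}/\rho_n\ge r .
\]
Since $r$ can be taken arbitrarily close to $\delta(a)$, the limit $\tau(a)$ exists and
\begin{equation}\label{formula}
\tau(a)=\inf_N\,\partial(a^{\ge N}).
\end{equation}
When $\delta(a)=0$, the upper bound alone gives this.

The series $x\mapsto\Omega_{x+1}-\Omega_x$ has tails $\rho_n$, so $\tau$ is positive on every universal series. The restriction of $m$ to a c.e.\ set is a left-c.e.\ series, so c.e.\ sets have densities. This proves Theorem \ref{tail}.

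The two displayed bounds also give $\limsup_n(a-b)^{\ge n}/\rho_n\le\delta(a)-r$. As $\tau(m)>0$, Theorem \ref{time} follows by taking $r$ close to $\delta(a)$. If $\delta(a)=0$, take $t(x)=x+1$.

For Corollary \ref{learn}, let $\sigma_i$ be $Z\ux i$ followed by the bit $1-Z(i)$, and put $a(i)=M(\sigma_i)$. The strings $\sigma_i$ are pairwise incompatible, so $a$ is a left-c.e.\ series. It is universal, because any left-c.e.\ series with sum at most $1$ gives a left-c.e.\ semimeasure when its $i$th term is placed on the sequence $\sigma_i000\ldots$. Now
\[
e_i=\frac{a(i)}{a(i)+M(Z\ux(i+1))},
\]
and the denominator has a positive limit since $Z$ is computable. Apply Theorem \ref{tail}.

\subsection{Proof of Theorem \ref{ac}}
Note that $\ud$ is subadditive. We treat c.e.\ sets and $K$ first.

Let $W$ be c.e., and apply Theorem \ref{time} with $a_s(x)=m_s(x)$ for $x\in W_s$ and $a_s(x)=0$ otherwise. If $x\in W\setminus W_{t(x)}$ then $a(x)-a_{t(x)}(x)=m(x)$. So the computable set $\{x: x\in W_{t(x)}\}$ differs from $W$ on a set of upper density at most $\eps$.

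Next, apply Theorem \ref{time} with $a_s(x)=2^{-K_s(x)}$ for $x<s$, where $K_s$ is the stage $s$ approximation to $K$. Increase $t$ if necessary, so that $G(x)=K_{t(x)}(x)$ is always finite. Fix $c$ with $m\le c2^{-K}$. Whenever $G(x)\ne K(x)$ we have $a(x)-a_{t(x)}(x)\ge m(x)/2c$, so these $x$ have upper density at most $2c\eps$. Thus $K$ is asymptotically computable, by functions $G\ge K$.

Composition needs more care, since a computable map can send large inputs to much smaller ones.

\begin{lem}\label{comp}
Let $F$ be asymptotically computable, let $\varphi$ be computable and let $\eps>0$. There is a computable $G$ with $\ud(\{z:F(\varphi(z))\ne G(\varphi(z))\})<\eps$. If $F=K$, we can take $G\ge K$.
\end{lem}
\begin{proof}
Let $a(y)=m(\varphi^{-1}(y))$, with approximation $a_s(y)=m_s(\varphi^{-1}(y))$ for $y<s$. Fix $c$ with $a\le cm$. By Theorem \ref{time}, choose $t$ so that the left-c.e.\ series $e(y)=a(y)-a_{t(y)}(y)$ has $\tau(e)<\eps\tau(m)/2$. By \eqref{formula}, choose $N$ with $\partial(e^{\ge N})<\eps\tau(m)/2$. Consider the computable set
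\[
L=\{z:\ \varphi(z)\ge N\text{ and } z\ge t(\varphi(z))\}.
\]
By \eqref{conv}, no $z\in L$ contributes to $a_{t(\varphi(z))}(\varphi(z))$. Therefore $e^{\ge N}$ is the sum of $m(L)$ and the left-c.e.\ real
\[
\sum_{y\ge N}\ \sum_{z<t(y),\ \varphi(z)=y}\big(m(z)-m_{t(y)}(z)\big).
\]
Hence $\partial(m(L))\le\partial(e^{\ge N})$. Applying \eqref{formula} to the restriction of $m$ to $L$ gives
\[
\ud(L)\le\partial(m(L))/\tau(m)<\eps/2 .
\]

Choose a computable $G$ for which $E=\{y:F(y)\ne G(y)\}$ has upper density less than $\eps/2c$, with $G\ge K$ if $F=K$. Correct $G$ below $N$, so that $E\subseteq[N,\infty)$. Let $h(n)$ be the least $y$ with $t(y)>n$. If $z\ge n$, $z\notin L$ and $\varphi(z)\in E$, then $t(\varphi(z))>z\ge n$, and so $\varphi(z)\ge h(n)$. The total $m$-weight of such $z$ is therefore at most
\[
a\big(E\cap[h(n),\infty)\big)\le c\,P_{h(n)}(E)\,m^{\ge h(n)}.
\]
By Theorem \ref{tail} and \eqref{slow}, $m^{\ge h(n)}/m^{\ge n}\to1$. Hence $\ud(\varphi^{-1}(E))\le\ud(L)+c\,\ud(E)<\eps$.
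\end{proof}

Closure under tuples follows from subadditivity. For a composition, replace the inner function by a computable approximation $\varphi$ and apply Lemma \ref{comp} to the outer one. Conditional and plain complexity require two further lemmas.

\begin{lem}\label{near}
Suppose that $F$ is integer-valued and upper semicomputable, $H$ is asymptotically computable, and $F-H$ is tight. Then $F$ is asymptotically computable.
\end{lem}
\begin{proof}
Given $\eps$, choose a computable $G$ and a constant $c$ with $\ud(\{|F-G|>c\})<\eps$. The finitely many sets $\{x:F(x)\le G(x)+j\}$ with $|j|\le c$ are c.e., and they determine $F(x)$ whenever $|F(x)-G(x)|\le c$. Approximate each of them by a computable set, with errors of total upper density less than $\eps$.
\end{proof}

\begin{lem}\label{tight}
The following functions are tight:
\[
K(x,y)-K(x)-K(y\mid x),\qquad C(x)-K(x)+K(K(x)),\qquad K(x)-C(x)-K(C(x)).
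\]
\end{lem}
\begin{proof}
Fix $\eps$. The $O(1)$ terms below depend only on the computable functions that we choose.

Apply Lemma \ref{comp} to $K$ and the projection $\langle x,y\rangle\mapsto x$. Outside a set of pairs of upper density less than $\eps$ we have $K(x)=G(x)$, and hence $K(y\mid x,K(x))=K(y\mid x)+O(1)$. By \eqref{ids}, the first function is $O(1)$ on these pairs.

For the other two, choose a computable $G_1\ge K$ with $\ud(\{K\ne G_1\})<\eps$, and then $G_2\ge K$ by Lemma \ref{comp} with $\varphi=G_1$. Outside a set of upper density less than $2\eps$, the number $k=K(x)$ satisfies $K(k)=G_2(k)$. Take such an $x$ and put $i=k-G_2(k)$.

Let $k_0$ be least with $k_0-G_2(k_0)=i$, and let $u=k-k_0\ge0$. Then
\[
K(k_0)+u\le G_2(k_0)+u=K(k)\le K(k_0)+K(u)+O(1).
\]
Thus $u\le K(u)+O(1)$, which forces $u=O(1)$. Since $k_0$ can be computed from $i$, each of $i,k$ can be computed from the other with $O(1)$ bits of advice. Moreover $K(k)$ is computable from $k$ by $G_2$. So \eqref{ids} gives
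\[
k=K(k,x)+O(1)=K(k)+K(x\mid k)+O(1)=K(k)+K(x\mid i)+O(1),
\]
that is, $K(x\mid i)=i+O(1)$. Comparing with the last identity in \eqref{ids},
\[
|C(x)-i|\le|K(x\mid C(x))-K(x\mid i)|+O(1)=O\big(\log(|C(x)-i|+2)\big).
\]
It follows that $C(x)=i+O(1)=K(x)-K(K(x))+O(1)$. Finally $K(C(x))=K(i)+O(1)=K(k)+O(1)$, so $K(x)=C(x)+K(C(x))+O(1)$.
\end{proof}

The functions $K(x,y)-K(x)$ and $K(x)-K(K(x))$ are asymptotically computable by closure. Lemmas \ref{near} and \ref{tight} now show that $K(y\mid x)$ and $C(x)$ are too.

It remains to prove the lower bound on the error. Let $G$ be computable. We may assume that $G(x)=K(x)$ infinitely often, so that $G$ is unbounded above. For each $s$, compute $x_s\ge s$ with
\[
2^{-G(x_s)}<2^{-s}(\Omega_{s+1}-\Omega_s).
\]
The series which places weight $\Omega_{s+1}-\Omega_s$ on $x_s$, for each $s$, is left-c.e. So for some $c$ it is bounded by both $c2^{-K}$ and $cm$. The first bound gives $K(x_s)<G(x_s)$ for large $s$. The second gives $m(\{x_s:s\ge n\})\ge\rho_n/c$. Therefore $\liminf_nP_n(K\ne G)\ge1/(c\,\tau(m))$.

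\subsection{Proof of Theorem \ref{laws}}
Let $F$ be asymptotically computable. Each set $\{F=j\}$ differs from a computable set by a set of arbitrarily small upper density. Computable sets have densities by Theorem \ref{tail}, so $\{F=j\}$ has a density $p_j$. If $F$ is tight then $\sum_jp_j=1$, and $F$ converges in distribution. By Theorem \ref{ac} and Lemma \ref{tight}, this covers (a), (c) and (d).

For (b), fix $c$ with $a\le cm$ and let $0<\eps<1/2$. Theorem \ref{time} gives computable nonnegative rational series $b\le a$ and $b'\le m$ with
\[
(a-b)^{\ge n}+(m-b')^{\ge n}\le\eps^2m^{\ge n}\quad\text{for all large } n.
\]
By Markov's inequality, both $a-b$ and $m-b'$ are at most $\eps m$ outside a set of upper density at most $\eps$. Outside that set, $b'>0$ and $|a/m-b/b'|\le(1+2c)\eps$. After rounding and truncating $b/b'$, we see that $a/m$ is there within $O(\eps)$ of a computable function with finitely many values. That function converges in distribution. As $\eps$ is arbitrary, the laws of $a/m$ on $[0,c]$ form a Cauchy sequence in the L\'evy metric, and so converge.

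\subsection{Proof of Theorem \ref{grig}}
Put $A=\emptyset^{(k-1)}$, so that $X$ is c.e.\ in $A$ and $A\ge_T\emptyset'$. The reals $m(x)$ and $m^{\ge n}$ are uniformly $A$-computable. Hence the reals $\sup_{n\ge N}P_n(X)$ are uniformly left-c.e.\ in $A$, and so uniformly $A'$-computable. Their infimum $\ud(X)$ is right-c.e.\ in $A'=\emptyset^{(k)}$. In particular it is computable from $\emptyset^{(k+1)}$, and so is not $(k+2)$-random.

Let $r_j$ be the largest multiple of $2^{-j}$ strictly below $\ud(X)$. Lemma \ref{rand} gives $K^{A'}(r_j)\ge j-O(1)$. This is impossible if $\ud(X)$ is a dyadic rational, for then $K^{A'}(r_j)=O(\log j)$. So $r_j$ is given by the first $j$ bits of $\ud(X)$, and $\ud(X)$ is \ml random relative to $A'$.

\section{Proof of Lemma \ref{main}}\label{sec:main}
Say that $n$ \emph{closes} at stage $s$ if $s$ is the least stage greater than $n$ with
\[
a_s^{\ge n}\ge r(\Omega_s-\Omega_n).
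\]
In that case write $f(n)=s$. The function $f$ is partial computable. If all iterates $n,f(n),f(f(n)),\dots$ are defined for some $n$, they form the required sequence. Assume that there is no such $n$. We shall build a Solovay test which $\Omega$ fails.

Fix a rational $q$ with $r<q<\delta(a)$. For $s\ge n$ define the \emph{deficit}
\[
D(n,s)=q(\Omega_s-\Omega_n)-a_s^{\ge n},
\]
and let $D(n,\infty)=q\rho_n-a^{\ge n}$ be its limit. Note that $D(n,n)=0$ by \eqref{conv}. A stage $s>n$ is a \emph{record} for $n$ if $D(n,s)>D(n,u)$ whenever $n\le u<s$. We use three facts.
\begin{enumerate}[\hspace{0.5cm}(i)]
\item $D(n,s+1)-D(n,s)\le q(\Omega_{s+1}-\Omega_s)$.
\item Each $n$ has finitely many records, and $D^*(n)=\max_sD(n,s)$ exceeds $D(n,\infty)$.
\item If $n$ never closes, then $D^*(n)>(q-r)\rho_n$.
\end{enumerate}
Fact (i) holds because $a_s^{\ge n}$ is nondecreasing in $s$. For (ii), observe that
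\[
D(n,s)-D(n,\infty)=(a^{\ge n}-a_s^{\ge n})-q\rho_s .
\]
This is positive for all large $s$, because $\partial(a^{\ge n})>q$, and it tends to $0$. So some term of the sequence $D(n,s)$ exceeds all sufficiently late terms, as well as the limit. For (iii), if $n$ never closes then $a^{\ge n}\le r\rho_n$. Hence $D(n,\infty)\ge(q-r)\rho_n$, and (ii) applies.

\subsection{Proof idea}
By (iii), a number $n$ which never closes yields an interval of length $D^*(n)/(q-r)$ containing $\Omega$. We cannot use these intervals for every $n$, since the same increase in $\Omega$ may raise many deficits at once. We therefore let a number operate only while no earlier active number sets a record. Each increase in $\Omega$ is then charged at most once. By (ii), each number interrupts the later ones only finitely often.

\subsection{Construction}
At each stage a finite set of numbers is \emph{active}. At stage $0$, only $0$ is active. At stage $s+1$, an active number \emph{requires attention} if it closes at $s+1$, or if $s+1$ is a record for it. If some number requires attention, let $n$ be the least one and proceed as follows.
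\begin{enumerate}[\hspace{0.5cm}(1)]
\item Cancel all active numbers greater than $n$.
\item If $n$ closes at $s+1$, cancel $n$ as well.
\item Otherwise, give $n$ the \emph{credit} $D(n,s+1)-\max_{n\le u\le s}D(n,u)$.
\end{enumerate}
In every case, end the stage by making $s+1$ active. A cancelled number never becomes active again.

Let $c(n)$ be the total credit ever given to $n$, and define
\[
I_n=\Big(\Omega_n,\ \Omega_n+\frac{c(n)}{q-r}\Big).
\]

\subsection{Verification}
Credits are positive rationals, so the intervals $I_n$ are uniformly effectively open. At stage $s+1$ at most one credit is given, and by (i) it is at most $q(\Omega_{s+1}-\Omega_s)$. Thus $\sum_nc(n)\le q\rho_0$, and $(I_n)$ is a Solovay test.

Call $n$ \emph{permanent} if it is never cancelled. After a permanent $n$ becomes active, no smaller active number requires attention, for otherwise step (1) would cancel $n$. It follows that $n$ never closes, and that it receives credit at each of its records. Since $D(n,n)=0$, we have $c(n)=D^*(n)$. By (iii), $\Omega\in I_n$.

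It remains to show that infinitely many numbers are permanent. Suppose not. By (ii), choose a stage $s$ greater than all permanent numbers, after which none of them requires attention. The number $s$ is active at the end of stage $s$ and is not permanent. Let $n$ be the least non-permanent number active at that point.

Every smaller active number is permanent, so $n$ cannot be cancelled through step (1). As it is eventually cancelled, it closes at some stage $f(n)>s$. At that stage $n$ and all larger active numbers are cancelled, and $f(n)$ becomes active. Since $f(n)>s$, it is not permanent, and it is now the least non-permanent active number. The same argument applies to $f(n)$, then to $f(f(n))$, and so on. All iterates of $f$ on $n$ are therefore defined, contrary to our assumption.

Hence $\Omega$ lies in infinitely many $I_n$. This contradicts the randomness of $\Omega$ and proves Lemma \ref{main}.

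\section{Proof of Lemma \ref{rand}}\label{sec:rand}
We reserve some outputs whose membership in $X$ we control, and divide them among the rationals. Whenever we see $P_n(X)>r$, we raise $P_n(X)$ further using outputs reserved for $r$.

\subsection{Reserving outputs}
The set $\{\langle e,z\rangle:z\in W_e^A\}$ is $\Sigma^0_k$. By completeness there is a computable injection $g$ such that $z\in W^A_e$ if and only if $g(e,z)\in X$. We describe an $A$-computable enumeration uniformly in $e$. By the relativised recursion theorem, we may fix $e$ so that the enumerated set is $W_e^A$. To \emph{put} $g(e,z)$ into $X$ means to enumerate $z$. A number of this form belongs to $X$ exactly when we put it there.

Compute pairwise disjoint sets $B_s\subseteq[s,\infty)$ in the range of $g(e,\cdot)$, with $|B_s|=2^s$. By the universality of $m$, there is $c$ such that
\begin{equation}\label{weight}
m(x)\ge 2^{-s}(\Omega_{s+1}-\Omega_s)/c\quad\text{for all $s$ and all } x\in B_s.
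\end{equation}
The construction will not use $c$.

Let $(A'_s)$ be an $A$-computable enumeration of $A'$. For each rational $r$, let $\mu_s(r)$ be the sum of $2^{-|p|}$ over the programs $p$, of length at most $s$, on which the universal prefix-free oracle machine outputs $r$ within $s$ steps using oracle $A'_s$. Then $\sum_r\mu_s(r)\le1$, each $2^s\mu_s(r)$ is an integer, and
\begin{equation}\label{mu}
\mu_s(r)\ge2^{-K^{A'}(r)}\quad\text{for each $r$ and all sufficiently large } s.
\end{equation}
Using $A$, choose pairwise disjoint sets $B_{s,r}\subseteq B_s$ with $|B_{s,r}|=2^s\mu_s(r)$.

\subsection{Construction}
We run one strategy for each rational $r$. It has a parameter $N$, initially $0$, and repeats the following steps using oracle $A$.
\begin{enumerate}[\hspace{0.5cm}(1)]
\item Search for $n\ge N$ and a finite set $Y\subseteq X\cap[n,\infty)$ with $m(Y)>r\,m^{\ge n}$.
\item If $Y$ meets $B_{s,r}$ for some $s\ge N$, stop forever.
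\item Otherwise, find $n'>n$ with $\rho_{n'}<\rho_n/2$. Put all elements of $\bigcup_{n\le s<n'}B_{s,r}$ into $X$, and set $N=n'$.
\end{enumerate}
The searches are effective in $A$, because $X$ is c.e.\ in $A$ and $A\ge_T\emptyset'$. The test in step (2) involves only $s\le\max Y$.

\subsection{Verification}
No strategy stops at step (2). If the strategy for $r$ did so, then $Y\subseteq X$ would contain an element of some $B_{s,r}$ with $s\ge N$. No such element has been put into $X$, and none ever would be, which is a contradiction.

Now let $r<\ud(X)$ and put $w=2^{-K^{A'}(r)}$. There are infinitely many $n$ with $P_n(X)>r$, so the search in step (1) always succeeds. The strategy for $r$ therefore completes step (3) infinitely often, with values of $n$ tending to infinity.

The elements put into $X$ at such a step lie in $[n,\infty)$ and are outside $Y$. Once $n$ is large, \eqref{weight} and \eqref{mu} show that their total $m$-weight is at least
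\[
\frac1c\sum_{n\le s<n'}\mu_s(r)(\Omega_{s+1}-\Omega_s)\ \ge\ \frac wc\,(\rho_n-\rho_{n'})\ \ge\ \frac{w\rho_n}{2c}.
\]
Thus $P_n(X)\ge r+w\rho_n/(2c\,m^{\ge n})$ for infinitely many $n$. By Theorem \ref{tail},
\[
\ud(X)\ge r+\frac{w}{2c\,\tau(m)}.
\]
The constant $\gamma=1/(2c\,\tau(m))$ does not depend on $r$, and Lemma \ref{rand} follows.

\end{document}
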